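# Tight Bounds on BFS Width for Every Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor and for all $n$ and $b$, how large a breadth-first layer can be in an $n$-vertex graph of bandwidth at most $b$. The answer is $\Theta(\xi^{b-1})$, where $\xi^{b-1/2}e^{\xi/2}=n$. Trees attain this bound from every starting vertex. Matching bounds were previously known for fixed $b$, up to factors depending on $b$. It follows that the worst-case approximation ratio of the Cuthill–McKee algorithm is $\Theta(n/\log n)$. We also show that graphs of bounded bandwidth can be reconstructed from an optimal $O(n)$ distance queries.

## 1 Introduction

Listing the vertices of a graph by distance from a root is a classical way to look for a layout of small bandwidth [4]. The quality of this layout is governed by the size of the largest distance layer. Eppstein, Goodrich, and Liu [5] call the maximum of this size over all roots the *BFS width* $\mathrm{bfsw}(G)$, and denote the minimum over all roots by $\mathrm{bfsw}_{\min}(G)$. The latter is the rooted path distance width of Yamazaki et al. [9]. We find the worst case of both parameters for every bandwidth.

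**Theorem 1.** *For integers $n\ge2$ and $b\ge1$, let $\xi=\xi(n,b)>1$ be the solution of*
$$\xi^{\,b-1/2}\,e^{\xi/2}=n .$$
*Every connected $n$-vertex graph of bandwidth at most $b$ has $\mathrm{bfsw}=O(\xi^{b-1})$. Some $n$-vertex tree of bandwidth at most $b$ has $\mathrm{bfsw}_{\min}=\Omega(\xi^{b-1})$. The implied constants depend on neither $n$ nor $b$.*

Since $\xi=2\ln n-(2b-1)\ln\xi$ and $\xi^{b-1}=n/\sqrt{\xi e^{\xi}}$, the worst-case BFS width is

- $\Theta\big((2\ln n)^{b-1}\big)$ when $b^2\le \ln n/\ln\ln n$;
- $n^{c+o(1)}$ when $b\sim c\ln n/\ln\ln n$, for fixed $0<c<1$;
- $\Theta(n)$ exactly when $b=\Omega(\log n)$.

Turner [7] gave a logarithmic lower bound for $b=2$. Wiegers and Monien [8] gave a lower bound of $\Omega(\log^{b-1}n)$ on the approximation ratio of level algorithms at bandwidth $b$. Eppstein, Goodrich, and Liu [5] proved the upper bound $O_b(\log^{b-1}n)$, and constructed trees of bandwidth $O_k(1)$ and BFS width $\Omega(\log^{k-1}n)$. Thus the exponent for fixed $b$ was known. Our contribution is the dependence on $b$ over its whole range.

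We take two ideas from [5]: hanging trees recursively from an interleaved spine, and deleting a spine to lower the bandwidth by one. The second is also used in [1]. Because there are $b$ levels of recursion, we cannot afford a constant-factor loss at each. Our construction lets two subtrees share one long stem, and our upper bound uses a packing argument to show that overlapping subtrees cannot do better.

#### Sparse Numerical Linear Algebra

The Cuthill–McKee algorithm [4] and its reverse order a symmetric matrix by the breadth-first layers of its graph of nonzeros. An example in [5] shows that they can miss the optimal bandwidth by a factor $\Omega(\sqrt n)$. We show that their worst-case ratio is $\Theta(n/\log n)$, even on trees and with the best root.

#### Graph Reconstruction

Here the edges of a connected graph must be found by querying distances; see [3] for recent work on general bounded-degree graphs. Bounded-degree trees already require $\Omega(n\log n)$ queries [2]. For bandwidth $b$, the algorithm of [5] was shown to use $O_b(n\log^{b-1}n)$ queries. We prove that it uses $O_b(n)$.

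#### Graph Drawing

An arc diagram places the vertices at consecutive integers and draws the edges as semicircles. Theorem 1 gives the worst-case height of a breadth-first arc diagram in terms of the optimal height, which [5] assumed to be constant.

## 2 Preliminaries

A *layout* is an ordering of the vertices. The *length* of an edge is the difference between the positions of its ends. A *$k$-layout* has all lengths at most $k$, and the bandwidth is the least $k$ for which one exists. A subgraph inherits a layout by deleting the other vertices and closing the gaps.

A rooted tree is *uniform* if all its leaves (childless vertices) have the same depth. The *height* $h(v)$ is the number of vertices on a path from $v$ down to a leaf. We write $h(T)$ for the height of the root, $w(T)$ for the number of leaves, and $\mathrm{ex}(T)=|T|-h(T)$ for the *excess*. Note that $w(T)\le 1+\mathrm{ex}(T)$.

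A breadth-first layer, together with its ancestors in a BFS tree, is a uniform tree. So our task is to count the leaves of uniform trees.

### Some Preliminary Facts About Layouts

**Lemma 2.** *Let $uv$ be an edge in a $k$-layout. Let $H$ be a connected subgraph that avoids $u,v$ and has vertices on both sides of $u$. After $H$ is deleted, $uv$ has length at most $k-1$. If two such subgraphs share no vertex between $u$ and $v$, then after both are deleted, $uv$ has length at most $k-2$.*

*Proof.* Some edge of $H$ passes over $u$. Either it has an end between $u$ and $v$, or it encloses $uv$, in which case $uv$ already has length at most $k-2$. ∎

We use the following result only for $b$ below an absolute constant.

**Theorem 3** (Eppstein, Goodrich, and Liu [5])**.** *For fixed $b$, every connected $n$-vertex graph of bandwidth at most $b$ has BFS width $O_b(\ln^{b-1}(n+2))$.*

### Two Comparison Functions

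Our inductions use two perturbations of the function in Theorem 1. Fix a sign $\sigma$, which will be $-1$ for the lower bound and $+1$ for the upper bound, and a number $A\ge1$. For $x>0$ and integers $m\ge1$, put
$$\varphi(x)=\frac{x+1}{2}-\frac{\sigma}{4\sqrt{x+1}},\qquad \rho(x)=\exp\int_1^x\frac{\varphi(t)}{t}\,dt,\qquad c_m=Ae^{-\sigma/\sqrt m}.$$
The function $\varphi$ is increasing and at least $1/4$. For $x\ge1$ we have $\varphi(x)=\Theta(x)$ and $\rho(x)=\Theta(\sqrt x\,e^{x/2})$.

For $M>0$, define $x=x_m(M)$ by $M=x^m\rho(x)$, and set
$$F_m(M)=c_mx^m,\qquad F_m(0)=0,\qquad q_m(M)=\min\{m,x\}.$$
The derivative of $F_m$ is
$$f_m(M)=\frac{c_m}{\rho(x)\,(1+\varphi(x)/m)}. \tag{1}$$
It is positive and decreasing, so $F_m$ is increasing and concave. Since $\xi^{b-1}\rho(\xi)=\Theta(n)$, it follows that
$$F_{b-1}(n)=\Theta(A\,\xi^{b-1})\qquad(b\ge2). \tag{2}$$

Implied constants are absolute unless stated otherwise, and in particular independent of $A$. *Large* means larger than a suitable absolute constant. For $\lambda\ge1$ we have $x_m(M)\le x_m(\lambda M)\le\lambda^{1/m}x_m(M)$, and for $M\ge1$ we have $1\le x_m(M)\le x_{m-1}(M)$. Thus $q_m(M)$ stays large when $M$ changes by a constant factor or $m$ drops by one.

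The perturbations provide slack of order $1/(m\sqrt q)$ at each level, while all our errors will be $O(1/(mq))$.

**Lemma 4.** *Let $x=x_m(M)$, suppose that $q=q_m(M)$ is large, and for $|\theta|\le2$ let*
$$\ell_\theta(s)=\Big(1+\frac{1/2+\theta}{m}\Big)s+\frac{M}{2m}-\frac{\theta M}{mx}.$$

*(a) $M|f_m'(M)|/f_m(M)=O(1)$ and $0<M^2f_m''(M)/f_m(M)=O(q/m)$.*

*(b) $\displaystyle\sigma\ln\frac{f_m(M)\,\ell_\theta(M/x)}{F_{m-1}(M/x)}$ is positive and $\displaystyle\Omega\Big(\frac1{m\sqrt q}\Big)$.*

*(c) If $\sigma=+1$, then $1+F_{m-1}(s)\le\big(1-\Omega(\frac1{m\sqrt q})\big)f_m(M)\,\ell_\theta(s)$ for all $s\ge0$.*

*(d) If $\sigma=+1$, then $1+F_{m-1}(s)\le s\,f_m(M)$ for all $s\ge6M/q$.*

*Proof.* (a) As $d\ln M/d\ln x=m+\varphi$, equation (1) gives
$$\kappa:=-\frac{d\ln f_m}{d\ln M}=\frac{\varphi}{m+\varphi}+\frac{x\varphi'}{(m+\varphi)^2}=\Theta(q/m).$$
Both $x\varphi'$ and $x^2\varphi''$ are $O(\varphi)$, so $d\kappa/d\ln M=O(\kappa/m)$. Now use $M^2f_m''/f_m=\kappa+\kappa^2-d\kappa/d\ln M$.

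(b) Put $s^*=M/x$. Then $x_{m-1}(s^*)=x$ and $\ell_\theta(s^*)=s^*(1+\frac{x+1}{2m})$. So the ratio equals
$$\frac{c_m}{c_{m-1}}\cdot\frac{m+(x+1)/2}{m+\varphi(x)}.$$
The logarithms of both factors have sign $\sigma$. Their magnitudes are $\Omega(m^{-3/2})$ and $\Omega(x^{-1/2}/(m+x))$. The first suffices when $x\ge m$, and the second when $x\le m$.

(c) Let $\tau(s)=s\,\varphi(x_{m-1}(s))/(m-1)$ and $\tau_0=s^*(x/2-\theta)/(m+\frac12+\theta)$. The function $\ell_\theta(s)$ is proportional to $s+\tau_0$, so by (1),
$$\frac{d}{d\ln s}\ln\frac{F_{m-1}(s)}{\ell_\theta(s)}=\frac{s}{s+\tau(s)}-\frac{s}{s+\tau_0}.$$
Hence $F_{m-1}/\ell_\theta$ is maximized at the point $\hat s$ with $\tau(\hat s)=\tau_0$.

We have $\tau_0/\tau(s^*)=1+O(1/q)$, and $\tau(s)/s$ is increasing, so $\hat s/s^*=1+O(1/q)$. Between $s^*$ and $\hat s$, the displayed derivative has absolute value at most
$$\frac{|\tau_0-\tau(s)|}{s+\tau_0}=O\Big(\frac1q\min\Big\{1,\frac xm\Big\}\Big)=O(1/m).$$
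So the maximum exceeds the value at $s^*$ by a factor $1+O(1/(mq))$, which (b) absorbs. The additive $1$ is absorbed too, because $f_m(M)\ell_\theta(0)=\Omega(x^m/(m+x))=\Omega(mq)$.

(d) Choose $y>x$ with $\rho(y)=\rho(x)(1+\varphi(x)/m)$. Then $\varphi(x)\ln(y/x)\le\ln(\rho(y)/\rho(x))\le\varphi(x)/m$, so $y\le e^{1/m}x$. Thus
$$s_0:=y^{m-1}\rho(y)\le eM(1/x+1/m)\le 6M/q .$$
At this point, $1+F_{m-1}(s_0)=1+c_{m-1}y^{m-1}\le c_my^{m-1}=s_0f_m(M)$. Finally, $(1+F_{m-1}(s))/s$ decreases with $s$. ∎

## 3 Graphs of Given Bandwidth and Large BFS Width

Call a layout of a uniform tree *anchored* if the root comes last. A tree of height $h$ with an anchored $k$-layout has at most $k(h-1)+1$ vertices.

For $m\ge0$ and real $h\ge1$, let $R_m(h)$ be the largest number of leaves in a uniform tree of height at most $h$ with an anchored $(m+1)$-layout. It is nondecreasing in both arguments. By appending new roots, we may take the height to be exactly $\lfloor h\rfloor$.

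**Lemma 5.** *Let $m\ge1$, and let $T$ be a uniform tree of height $h$ with an anchored $(m+1)$-layout. Let $Y$ be a uniform tree with an $m$-layout whose root is at position $r$, and suppose $h(Y)=h+\lceil r/m\rceil-1$. Then*
$$R_m\big(h+\lceil |Y|/m\rceil\big)\ge w(T)+w(Y).$$

*Proof.* Place $Y$ after $T$ and cut it into blocks of $m$ vertices, the last possibly shorter. Insert a new vertex $u_i$ after block $i$, and let $u_0$ be the root of $T$. Make $u_i$ the parent of $u_{i-1}$, and make $u_{\lceil r/m\rceil}$ the parent of the root of $Y$. The result is uniform and anchored. New edges have length at most $m+1$, and each edge of $Y$ passes over at most one new vertex. ∎

**A first recurrence.** For integer $h$, take $Y$ to attain $R_{m-1}(h)$, with its layout reversed. This gives $R_m(2h)\ge R_m(h)+R_{m-1}(h)$. Since $R_0(h)=R_m(1)=1$, we get
$$R_m(2^j)\ge\sum_{i\le m}\binom ji. \tag{3}$$
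This recovers the known lower bound for fixed bandwidth. For growing bandwidth we need a more economical choice of $Y$.

**Lemma 6.** *For $m\ge4$ and real numbers $h'\ge1$ and $h\ge h'+3$,*
$$R_m\Big(\frac{2m+1}{2m-1}\,h+2h'\Big)\ \ge\ R_m(h)+2R_{m-1}(h').$$

*Proof.* By rounding down, assume that $h,h'$ are integers. Let $T'$ have height $h'$ and attain $R_{m-1}(h')$. Put $r=|T'|+1$, so that $\lceil r/m\rceil\le h'$. Define
$$D=h+\lceil r/m\rceil-1-h',\qquad d=\lceil D/(2m-1)\rceil,\qquad L=D-d .$$
Then $3\le D<h$ and $2d\le L\le 2d(m-1)$.

Lay out $T'$ followed by its mirror image. Join their roots by a path $y_0,\dots,y_{2d}$, placed in order between the copies, and root this tree at $y_d$. Insert $L$ *stem* vertices, with at least one and at most $m-1$ between each two consecutive $y_i$. Number them $1,\dots,L$ from the left, and let $j\ge2$ be the one immediately after $y_d$.

Join the stem vertices into a path that visits $1,2,\dots,j-1$, goes out through $j+1,j+3,\dots$, and returns through $\dots,j+4,j+2,j$. Attach $j$ to $y_d$, and make stem vertex $1$ the root. Consecutive numbers on the stem differ by at most $2$, so its edges have length at most $4\le m$.

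The resulting tree $Y$ is uniform, has an $m$-layout with the root at position $r$, and has height $h'+D=h+\lceil r/m\rceil-1$. Its size is
$$|Y|=2|T'|+D+d-1\le 2m(h'-1)+2+\frac{2m}{2m-1}\,h .$$
Hence $\lceil|Y|/m\rceil\le 2h'+2h/(2m-1)$, and Lemma 5 applies. ∎

**Lemma 7.** *Take $\sigma=-1$ and $A=1$. There is an absolute constant $\alpha>0$ such that $R_m(M/m)\ge\alpha F_m(M)$ for all $m\ge1$ and $M\ge2m$.*

*Proof.* Fix a large constant $q_0$. We use induction on $m$, and for fixed $m$ on $\lfloor M\rfloor$. The first two cases determine $\alpha$, and their constants may depend on $q_0$.

**Case $m\le q_0$.** Here $F_m(M)=O(\ln^mM)$, so (3) suffices.

**Case $m>q_0$ and $x_m(M)\le q_0$.** Since $F_m(M)\le eM$, it suffices to show $R_m(M/m)=\Omega(M)$. Fix an odd constant $k\ge3$ with $k^{\lfloor m/2\rfloor}\ge q_0^m\rho(q_0)$ for all $m\ge2$, so that $M\le k^{\lfloor m/2\rfloor}$. Let $h_0=2$ and $h_i=(1+2/m)^k(kh_{i-1}+3)$. We claim that
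$$R_{\lceil m/2\rceil+i}(h_i)\ge k^im/2\qquad(0\le i\le\lfloor m/2\rfloor).$$
A star proves this for $i=0$. For $i\ge1$ and $j=\lceil m/2\rceil+i$, start from $R_j(h_{i-1}+3)\ge R_{j-1}(h_{i-1})$. Then apply Lemma 6 a total of $(k-1)/2$ times with $h'=h_{i-1}$, noting that $\frac{2j+1}{2j-1}\le1+2/m$.

In this range, $k^i<h_i\le4e^kk^i$. Taking the largest $i$ with $h_i\le M/m$ gives $R_m(M/m)=\Omega(M)$.

**Inductive step.** Call the given argument $M_+$, and suppose $q_m(M_+)>q_0$. By continuity, there is an $M\in[M_+/2,M_+]$ with $M+\Delta/2=M_+$, where
$$x=x_m(M),\qquad \Delta=\frac Mm+\frac{2m-1}{m-1}\cdot\frac Mx .$$
Put $q=q_m(M)$ and $M_-=M-\Delta/2$. Then $\Delta=O(M/q)$ and $\Delta=2\ell_0(M/x)(1+O(m^{-2}))$.

Let $h=M_-/m$ and $h'=M/(x(m-1))$. Substitution gives $\frac{2m+1}{2m-1}h+2h'=M_+/m$. As $q$ is large and $M\ge x^m$, we have $h'\ge2$, $h\ge h'+3$, and $\Delta\ge1$. Lemma 6 and induction yield
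$$R_m(M_+/m)\ge\alpha\big(F_m(M_-)+2F_{m-1}(M/x)\big).$$
By the midpoint rule and Lemma 4(a), followed by Lemma 4(b),
$$F_m(M_+)-F_m(M_-)=\Delta f_m(M)\Big(1+O\Big(\frac1{mq}\Big)\Big)\le2F_{m-1}(M/x).$$
This completes the induction. ∎

*Proof of the lower bound in Theorem 1.* For $b=1$ or $n\le3$, use a path. Otherwise we first find a uniform tree with an anchored $b$-layout, at most $n/2$ vertices, and $\Omega(\xi^{b-1})$ leaves. If $n<4b$, take a star with $\min\{b,\lfloor n/2\rfloor-1\}\ge n/5$ leaves. If $n\ge4b$, take a tree attaining $R_{b-1}(n/(2b))$. By Lemma 7 and (2), it has at least $\alpha F_{b-1}(n/4)=\Omega(\xi^{b-1})$ leaves.

Follow this tree by its mirror image, and join the roots by a path that brings the total to $n$ vertices. Every starting vertex lies outside one of the copies, and is therefore equidistant from all leaves of that copy. ∎

## 4 The Matching Upper Bound on BFS Width

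In this section $\sigma=+1$. Fix a constant $q_0$ large enough for the estimates below. Then fix $A$ so large that the following hold.

- **(A1)** $f_m(M)\ge1$ whenever $x_m(M)\le q_0$.
- **(A2)** For $m\le q_0$, every uniform tree $C$ with an $m$-layout satisfies $w(C)\le|C|f_m(12m\,h(C))$. If $a=\mathrm{ex}(C)\ge1$, it also satisfies $w(C)\le af_m(4a)$.

Condition (A1) can be met by (1). For (A2), note that $Mf_m(M)=\Omega_{q_0}(A\ln^{m-1}(M+2))$ when $M\ge1$ and $m\le q_0$. Moreover $h(C)\le|C|\le2m\,h(C)$, and deleting the path above the highest branching vertex leaves at most $2a+1$ vertices. So Theorem 3 gives both inequalities.

A layout of a uniform tree is *one-sided* if its first and last vertices lie on a common path from the root to a leaf, and *two-sided* otherwise. Our induction hypothesis keeps track of the position of the root.

**Theorem 8.** *Let $m\ge1$, and let $T$ be a uniform tree with an $(m+1)$-layout whose root is at position $r$.*

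*(i) If the layout is one-sided, then $w(T)\le1+F_m(\mathrm{ex}(T))$.*

*(ii) If it is two-sided, there are integers $s_1,s_2\ge0$, with sum $s$, such that*
$$w(T)\le2+F_m(s_1)+F_m(s_2),$$
$$s\le\mathrm{ex}(T)-\frac{|T|-1}{2m+2},\qquad s_1\le\max\{r,s/3\}+\frac{192\,s}{q_m(s)}.$$
*The last term is read as $0$ if $s=0$.*

By concavity, either conclusion implies
$$w(T)\le2+2F_m(\mathrm{ex}(T)/2). \tag{4}$$

We prove Theorem 8 by induction. Fix $m\ge1$ and assume it for all smaller positive indices. We first collect what this says about the subtrees that remain when a spine is deleted.

**Lemma 9.** *Let $C$ be a uniform tree with an $m$-layout. Let it have $N$ vertices, $w$ leaves, height $h$, excess $a$, and root at position $r$.*

*(a) If $m>q_0$ and $w>Nf_m(M)$, then $q_m(M)>q_0$ and $N<12M/q_m(M)$.*

*(b) If $a\ge1$, then $w\le1+af_m(4a)$.*

*Suppose in addition that $w>Nf_m(12mh)$. Then $m>q_0$, $h$ is large, and:*

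*(c) The layout is not an $(m-1)$-layout.*

*(d) If $w\le1+F_{m-1}(a)$, then $w\le Nf_m(3mh/2)$.*

*(e) If $0\le P\le m(h+2)-r$, then $w\le F_m(P+N)-F_m(P)$.*

*Proof.* (a) Since $w\le N$, (A1) gives $q_m(M)>q_0$. By (4), $w\le2(1+F_{m-1}(N/2))$. If $N\ge12M/q_m(M)$, Lemma 4(d) would give $w\le Nf_m(M)$.

(b) If $m\le q_0$, use (A2). If $x_m(4a)\le q_0$, use (A1) and $w\le1+a$. Otherwise use (4) and Lemma 4(d) with $M=4a$ and $s=a/2$.

Under the additional hypothesis, (A2) gives $m>q_0$. Then (a) gives $q_m(12mh)>q_0$ and $N<144mh/q_0$. In particular $12mh>q_0^m$, so $h$ is large.

(c) Suppose it is an $(m-1)$-layout. Put $M'=(m-1)h/2$ and $x'=x_{m-1}(M')$, which is large. Apply (4), and then Lemma 4(c) at index $m-1$ with $\theta=-1/2$:
$$w\le2\big(1+F_{m-2}(a/2)\big)\le(a+h)f_{m-1}(M').$$
Since $x_m(x'M')=x'$, equation (1) gives $f_{m-1}(M')\le f_m(x'M')\le f_m(12mh)$. As $a+h=N$, this is a contradiction.

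(d) Apply Lemma 4(c) with $M=3mh/2$ and $\theta=-1/2$. Here $\ell_\theta(a)=a+\frac34h(1+1/x)\le N$.

(e) By concavity we may assume $P=m(h+2)-r$. Then $[P,P+N]\subseteq[mh/2,3mh/2]$. Put $M=P+N/2$, $x=x_m(M)$, and $q=q_m(M)$. By Lemma 4(a), $f_m$ is convex on this interval, so it suffices to prove $w\le Nf_m(M)$. For a one-sided layout this follows from Theorem 8(i) at index $m-1$ and part (d).

For a two-sided layout, take $s_1,s_2,s$ from Theorem 8(ii) at index $m-1$, and let $E=192s/q_{m-1}(s)$. The bound on $s$ gives
$$N\ge s+h+\frac{N-1}{2m}\ge s+\frac{M+r}{m}-3. \tag{5}$$
We have $E=O(N/q)$. This is immediate if $s=0$ or $x_{m-1}(s)\ge x/2$. Otherwise $E=O(s)$ and $s\le2^{1-m}M/x=O(h/x)$.

Either $s_1\le r+E$, or $s_1\le s/3+E$, which means $2s_1-s_2\le3E$. Taking $\theta=1/2$ or $\theta=3/2$, respectively, we obtain
$$(\tfrac12+\theta)s_1+(\tfrac12-\theta)s_2\le r+3E .$$
With (5) and $N\ge h=\Omega(x^m/m)$, this yields
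$$\ell_\theta(s_1)+\ell_{-\theta}(s_2)\le N+3+\frac{3E}m=N\Big(1+O\Big(\frac1{mq}\Big)\Big).$$
Now apply Lemma 4(c) to both terms of $w\le(1+F_{m-1}(s_1))+(1+F_{m-1}(s_2))$. ∎

*Proof of Theorem 8.* We delete a spine and pack the remaining pieces into intervals, so that each piece has at most as many leaves as the integral of $f_m$ over its interval.

**Deleting the spine.** Let $o$ be the root. Let $v_1,v_2$ be the first and last vertices, and let $S_i$ be the path from $o$ to $v_i$. In the one-sided case, reverse the layout if necessary so that $S_1\subseteq S_2$.

Call the components of $T-(S_1\cup S_2)$ *branches*. They are uniform trees, and by Lemma 2 their union inherits an $m$-layout. A branch belongs to *side 1* if it is attached to $S_1\setminus S_2$, and to *side 2* otherwise. In the one-sided case only side 2 is used, and we set $a_1=0$.

For each side $i$ in use, if $v_i$ is not a leaf, choose a branch $D_i$ attached to $v_i$ and put $a_i=\mathrm{ex}(D_i)$. If $v_i$ is a leaf, let $D_i$ be empty and $a_i=0$. Since $v_i$ is at an end of the layout, $|D_i|\le(m+1)(h(v_i)-1)$, and so $a_i\le m(h(v_i)-1)$. From now on, "branch" excludes $D_1$ and $D_2$.

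Form a list consisting of $a_1$ *tokens* of side 1, then all branch vertices in layout order, then $a_2$ tokens of side 2. Let $s$ be its length.

In the one-sided case, $s=\mathrm{ex}(T)$. In the two-sided case, $s=\mathrm{ex}(T)-(h(z)-1)$, where $z$ is the last common vertex of $S_1$ and $S_2$. The path from $v_1$ to $v_2$ has at most $2(h(z)-1)$ edges, so $|T|-1\le2(m+1)(h(z)-1)$. This proves the stated bound on $s$.

Let $p_1$ and $p_2$ denote position in the list, counted from the left and from the right. Consider a branch $C$ of side $i$ with root $c$. The path from $c$ to $v_i$ has $h(C)+2-h(v_i)$ edges, each passing over at most $m$ vertices. Adding the $a_i$ tokens and $c$ itself gives the first inequality below, and the second follows because edges of $C$ have length at most $m$ in the list:
$$p_i(c)\le m(h(C)+2),\qquad t(C):=\max_{v\in C}p_i(v)\le3m\,h(C). \tag{6}$$

**Heavy branches.** Call $C$ *heavy* if $w(C)>|C|f_m(4t(C))$. By (6), a heavy branch satisfies the additional hypothesis of Lemma 9. Part (a) of that lemma, with $M=4t(C)$ and with $M=4s$, gives
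$$|C|\le48\,t(C)/q_0,\qquad |C|\le48\,s/q_m(s). \tag{7}$$

The *span* of a branch is the smallest real interval containing its list positions. The span of a heavy branch is not contained in a union of spans of other branches. Otherwise Lemma 2 would give it an $(m-1)$-layout, contrary to Lemma 9(c). Among three intervals with a common point, one lies in the union of the other two. Therefore:

> (∗) No point lies in the spans of three heavy branches.

**Weights.** Call the tokens and the vertices of non-heavy branches *loose*. Give a token of side $i$ weight $f_m(4a_i)$, a vertex of a non-heavy branch $C$ weight $w(C)/|C|$, and a heavy branch $C$ weight $w(C)$. By Lemma 9(b), $w(T)$ is at most the total weight plus the number of sides in use.

A loose element $v$ of side $i$ has weight at most $f_m(4p_i(v))$. In the two-sided case, reassign each loose element to side 1 if $p_1(v)\le s/3$, and to side 2 otherwise. Its new side $i$ satisfies $p_i(v)\le2\min\{p_1(v),p_2(v)\}$. In both cases, then, a loose element now on side $i$ has weight at most $f_m(2p_i(v))$.

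**Packing one side.** The *items* of side $i$ are its loose elements and its heavy branches. A loose element $v$ has size $1$ and *key* $p_i(v)$. A heavy branch $C$ with root $c$ has size $|C|$ and key $\max\{p_i(c),t(C)/4\}$.

Let $s_i$ be the total size. Sort the items by key and allot them consecutive subintervals of $[0,s_i]$, with lengths equal to their sizes. We claim that each weight is at most the integral of $f_m$ over the allotted interval.

Consider an item with key $k$. If an element of this or an earlier item has $p_i>k$, it belongs to a heavy branch $C'$ whose span contains the point $p_i=k$ and which has $t(C')\le4k$. By (∗) and (7), there are at most $384k/q_0$ such elements. So the allotted interval ends by $1.1k$. This proves the claim for loose elements.

Now let the item be a heavy branch $C$, of height $h$ and with root $c$, allotted $[P,P+|C|]$. Let $r_C$ be the position of $c$ within $C$, counted in the direction of $p_i$. There are three cases.

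1. *The key is $t(C)/4$.* By (6), $P+r_C\le1.1k\le mh$. Apply Lemma 9(e).

2. *The key is $p_i(c)$, and no other heavy span contains $c$.* All earlier items lie entirely before $c$ in the direction of $p_i$. Hence $P+r_C\le p_i(c)\le m(h+2)$, and Lemma 9(e) applies again.

3. *The key is $p_i(c)$, and the span of another heavy branch $B$ contains $c$.* This span is not contained in that of $C$, so $B$ extends past one end of $C$. List the vertices of $B$ on that side of $c$ as $z_1,z_2,\dots$, moving away from $c$. Since $B$ is connected and has vertices on both sides of $c$, consecutive members of $c,z_1,z_2,\dots$ are at most $m$ apart.

   Add them to $C$ as a new path of ancestors of $c$. This gives a uniform tree with the same leaves and excess, and with an $m$-layout whose root is at an end. By Theorem 8(i) at index $m-1$ and Lemma 9(d), $w(C)\le|C|f_m(3mh/2)$. This suffices, because the allotted interval ends by $1.1m(h+2)\le3mh/2$.

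Thus side $i$ has total weight at most $F_m(s_i)$. This proves (i), and all of (ii) except the bound on $s_1$.

**The position of the root.** We use the original $(m+1)$-layout. By Lemmas 2 and 9(c), a heavy branch cannot be passed over entirely by two connected subgraphs that avoid it and share no vertex except possibly $v_1$.

If side 1 has a branch, let $c^*$ be the rightmost root of such a branch. The subgraphs $S_2$ and $(S_1\setminus S_2)\cup\{c^*\}$ are connected and disjoint. So no heavy branch lies entirely to the right of $o$ and to the left of $c^*$. Consequently, each heavy branch of side 1 lies entirely left of $o$, or has vertices on both sides of $o$, or has $c^*$ in its span. By (∗), at most four are of the last two kinds. By (7), their total size is at most $192s/q_m(s)$.

It remains to count the loose elements of side 1 and the heavy branches entirely left of $o$. The former lie in the first $s/3$ positions of the list. If $D_1$ has a vertex right of $o$, there are none of the latter, since both $S_1$ and $D_1\cup\{v_1\}$ would pass over them. Otherwise the $a_1\le|D_1|$ tokens and the branch vertices left of $o$ form a prefix of the list of length at most $r$. In either case these items have total size at most $\max\{r,s/3\}$. ∎

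*Proof of the upper bound in Theorem 1.* For $b=1$ the graph is a path. For $b\ge2$, a layer and its BFS ancestors form a uniform tree with a $b$-layout. By (4) and (2), the layer has at most $2+2F_{b-1}(n)=O(\xi^{b-1})$ vertices, since $A$ is an absolute constant. ∎

## 5 Applications

### 5.1 Numerical Linear Algebra

Suppose a connected graph with at least two vertices is laid out layer by layer, and its largest layer has size $w$. As observed in [5], the bandwidth of this layout lies between $w$ and $2w-1$. Indeed, the last vertex of a largest non-root layer is at least $w$ positions from its parent, and every edge stays within two consecutive layers.

**Theorem 10.** *On connected $n$-vertex graphs of bandwidth at most $b$, the Cuthill–McKee and reverse Cuthill–McKee algorithms produce bandwidth $\Theta(\xi(n,b)^{b-1})$ in the worst case. Over all connected $n$-vertex graphs, their worst-case approximation ratio is $\Theta(n/\log n)$. The lower bounds hold on trees, for every root and every ordering within layers.*

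*Proof.* The first assertion follows from Theorem 1. For the second, $\ln n=(b-\frac12)\ln\xi+\xi/2\le b\xi$, so
$$\frac{\xi^{b-1}}b=\frac{n}{b\sqrt\xi\,e^{\xi/2}}\le\frac{n}{\ln n}\,\sqrt\xi\,e^{-\xi/2}\le\frac n{\ln n}.$$
Conversely, $b=\lceil\ln n\rceil+1$ gives $\xi\le e$. The trees of Theorem 1 then have bandwidth $O(\log n)$ and $\mathrm{bfsw}_{\min}=\Omega(n)$. ∎

### 5.2 Graph Reconstruction

The algorithm of [5] finds the layers $L_0,L_1,\dots$ from one root with $n-1$ queries. It then queries all pairs in equal or consecutive layers, for a total of at most $n+\frac32\sum_i|L_i|^2$ queries. We bound this sum directly.

**Theorem 11.** *In a connected $n$-vertex graph of bandwidth at most $b$, the layers from any root satisfy $\sum_i|L_i|^2\le2^{O(b)}(b!)^2n$. Hence, for fixed $b$, the deterministic query complexity of reconstructing these graphs is $\Theta(n)$.*

*Proof.* For nonnegative $\psi\in\ell^2(\mathbb Z)$, let $\mathcal M\psi(i)$ be the supremum of the averages of $\psi$ over finite intervals containing $i$. Then $\mathcal M\psi\ge\psi$, and the Hardy–Littlewood maximal theorem [6] states that $\|\mathcal M\psi\|_2=O(\|\psi\|_2)$.

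Let $T$ be any rooted tree of bandwidth at most $b$. Let $d(v)$ be the depth of $v$ plus an arbitrary integer constant, and let $I(T)$ be the range of $d$. We claim that
$$\sum_{v\in T}\psi(d(v))\le5^b\,b!\sum_{i\in I(T)}\mathcal M^{b-1}\psi(i). \tag{8}$$
This is clear for $b=1$. For $b\ge2$, delete the paths $S_1,S_2$ from the root to the ends of a $b$-layout. They contribute at most $2\sum_{I(T)}\psi$. Each remaining component $C$ has bandwidth at most $b-1$. By induction it suffices to prove, for $\chi=\mathcal M^{b-2}\psi$, that
$$\sum_C\sum_{i\in I(C)}\chi(i)\le4b\sum_{i\in I(T)}\mathcal M\chi(i). \tag{9}$$

We follow the standard proof of Carleson's embedding lemma. If the average of $\chi$ on $I(C)$ exceeds $\lambda$, then $I(C)$ lies in a maximal interval $J$ of $U_\lambda=\{i\in I(T):\mathcal M\chi(i)>\lambda\}$. All components attached to $S_k$ with $I(C)\subseteq J$ lie within distance $|J|$ of the highest vertex of $S_k$ having $d\ge\min J-1$. By the bandwidth bound, they contain at most $2b|J|$ vertices in total. Thus the components with average above $\lambda$ satisfy $\sum|I(C)|\le4b|U_\lambda|$. Integrating over $\lambda>0$ gives (9), and hence (8).

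Apply (8) to a BFS tree with $\psi(i)=|L_i|$. Cauchy–Schwarz and the maximal theorem give $\|\psi\|_2^2\le2^{O(b)}b!\sqrt n\,\|\psi\|_2$, as required.

For the lower bound on queries, consider a path with $n\ge4$ vertices. If two vertices occur in no query, exchanging them changes the graph but none of the answers. ∎

### 5.3 Graph Drawing

The height of an arc diagram is half the bandwidth of its layout. Theorem 10 therefore gives the following.

**Theorem 12.** *If a connected $n$-vertex graph has an arc diagram of height at most $b/2$, then every breadth-first arc diagram of it has height $O(\xi(n,b)^{b-1})$. For all $n\ge2$ and $b\ge1$, there is such a tree whose breadth-first arc diagrams all have height $\Omega(\xi(n,b)^{b-1})$.*

## References

1. A. Babu, A. Jacob, H. Kumar, and R. B. Sandeep. Eccentricity Shortest Path: the structural parameter landscape. arXiv:2610.20769, 2026.
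2. P. Bastide and C. Groenland. Optimal distance query reconstruction for graphs without long induced cycles. arXiv:2306.05979, 2023.
3. A. Buraczewski and P. Gawrychowski. Better bounds for graph reconstruction. arXiv:2611.12619, 2026.
4. E. Cuthill and J. McKee. Reducing the bandwidth of sparse symmetric matrices. *Proc. 24th ACM National Conference*, 157–172, 1969.
5. D. Eppstein, M. T. Goodrich, and S. Liu. Bandwidth vs BFS width in matrix reordering, graph reconstruction, and graph drawing. *ESA 2025*, LIPIcs 351. arXiv:2505.10789.
6. G. H. Hardy and J. E. Littlewood. A maximal theorem with function-theoretic applications. *Acta Mathematica* 54:81–116, 1930.
7. J. S. Turner. On the probable performance of heuristics for bandwidth minimization. *SIAM Journal on Computing* 15:561–580, 1986.
8. M. Wiegers and B. Monien. Bandwidth and profile minimization. *WG 1988*, LNCS 344. doi:10.1007/3-540-50728-0_57.
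9. K. Yamazaki, H. L. Bodlaender, B. de Fluiter, and D. M. Thilikos. Isomorphism for graphs of bounded distance width. *Algorithmica* 24:105–127, 1999.
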